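\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand\br{\mathbb{R}}
\newcommand\bc{\mathbb{C}}
\newcommand\bh{\mathbb{H}}
\newcommand\bF{\mathbb{F}}
\newcommand\bK{\mathbb{K}}
\newcommand\ri{\mathrm{i}}
\newcommand\rj{\mathrm{j}}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\ad{\operatorname{ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rk{\operatorname{rk}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ag{\mathfrak a}
\newcommand\bg{\mathfrak b}
\newcommand\f{\mathfrak f}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\lf{\mathfrak l}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\q{\mathfrak q}
\newcommand\rg{\mathfrak r}
\newcommand\s{\mathfrak s}
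\newcommand\tg{\mathfrak t}
\newcommand\z{\mathfrak z}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\ug{\mathfrak{u}}
\newcommand\spg{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\Ng{\mathfrak N}
\newcommand\Pg{\mathfrak P}
\newcommand\cC{\mathcal C}
\newcommand\tH{\mathsf H}
\newcommand\tC{\mathsf C}
\newcommand\tO{\mathsf O}
\newcommand\ip{\langle\cdot,\cdot\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{The classification of geodesic orbit nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold has the geodesic orbit (GO) property if each of its geodesics is traced out by a one-parameter group of isometries. Nikolayevsky and Ziller classified the non-singular nilmanifolds with this property. We classify all simply connected GO nilmanifolds, together with their metrics. Each of them is built from an orthogonal representation of a compact Lie algebra by attaching blocks taken from two infinite series and six further cases.
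\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Following Kowalski and Vanhecke \cite{KV}, one says that a Riemannian manifold is a \emph{geodesic orbit manifold}, or \emph{GO manifold}, when all its geodesics are orbits of one-parameter groups of isometries. Naturally reductive spaces and weakly symmetric spaces are the basic examples; the book \cite{BN} is a general reference. In Gordon's structure theory \cite{Gor}, nilmanifolds form one of the three main classes of GO manifolds. Here a \emph{nilmanifold} is a simply connected nilpotent Lie group with a left-invariant Riemannian metric.

The purpose of this paper is to classify all GO nilmanifolds. We begin with Gordon's reduction of the problem to linear algebra.

\begin{theorema}[{\cite[Theorem~2.2]{Gor}}] \label{tha:step}
The Lie algebra of a GO nilmanifold is at most two-step nilpotent.
\end{theorema}

Let $\n$ be a metric Lie algebra which is at most two-step nilpotent, and put $\z=[\n,\n]$ and $\ag=\z^\perp$. The formula $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ defines an injective linear map $Z\mapsto J_Z$ from $\z$ to $\so(\ag)$. We write $V$ for its image, and $\ip$ for the inner product on $V$ which makes this map an isometry. The pair $(V,\ip)$ determines the metric Lie algebra $\n$, and every subspace of $\so(\ag)$ with every inner product occurs. Let
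\[
\Ng=\{N\in\so(\ag)\mid [N,V]\subset V \text{ and } (\ad_N)_{|V} \text{ is skew-symmetric for } \ip\}.
\]

\begin{definition*}
We call $(V,\ip)$ a \emph{GO-pair} if, given $J\in V$ and $X\in\ag$, the equations
\begin{equation}\label{eq:GO}
[N,J]=0,\qquad NX=JX
\end{equation}
always have a solution $N\in\Ng$.
\end{definition*}

\begin{theorema}[{\cite[Theorem~2.10]{Gor}}] \label{tha:pair}
The nilmanifold defined by $(V,\ip)$ is a GO manifold exactly when $(V,\ip)$ is a GO-pair.
\end{theorema}

Subalgebras $V\subset\so(\ag)$ with an invariant inner product are GO-pairs, and correspond to the naturally reductive nilmanifolds \cite{Gor}. Other GO-pairs have been classified under additional assumptions. Riehm \cite{Rie} and Lauret \cite{Lau} treated the case when $V$ is spanned by anticommuting complex structures (\emph{Clifford type}), and Nikolayevsky \cite{Nky} treated nilmanifolds defined by graphs. Nikonorov \cite{Nik} found continuous families for which \eqref{eq:GO} can be solved in the centralizer of $V$ (\emph{centralizer type}). The closest work to ours is that of Nikolayevsky and Ziller \cite{NZ1}. They classified the pairs of centralizer type and, as their main theorem, the \emph{non-singular} GO-pairs, those for which every nonzero element of $V$ is invertible; see \cite{NZ2} for the weakly symmetric ones among the latter. Non-singularity is essential to their method, as it bounds $\dim V$ by the Radon--Hurwitz number and so leads to a finite list of cases.

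We make no assumption on $V$. To state the result we need the \emph{blocks} of Table~\ref{tab:blocks}. A block consists of a Euclidean space $\ag$, a simple subalgebra $\q\subset\so(\ag)$ and a $\q$-submodule $E\subset\so(\ag)$. The last column gives the centralizer $\f$ of $\q$ in $\so(\ag)$.

{\renewcommand{\arraystretch}{1.35}
\begin{table}[ht]
\caption{The blocks.}\label{tab:blocks}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
type & $\ag$ & $\q$ & $E$ & $\dim E$ & $\f$\\
\hline
$\tH_n$, $n\ge1$ & $\bh^n$ & $\spg(n)$ & $S_nR_\ri$ & $2n^2-n-1$ & $\{R_c\mid c\in\Im\bh\}$\\
\hline
$\tC_n$, $n\ge3$ & $\bc^n$ & $\su(n)$ & $\Lambda_n$ & $n(n-1)$ & $\br\ri$\\
\hline
$\tC_4^+$ & $\bc^4$ & $\su(4)$ & $\Lambda_4^+$ & $6$ & $\br\ri$\\
\hline
$\tO_{7,k}$, $k=1,2$ & $\br^7\otimes\br^k$ & $\g_2\otimes1$ & $\g_2^\perp\otimes1$ & $7$ & $1\otimes\so(k)$\\
\hline
$\tO_{8,k}$, $k=1,2,3$ & $\br^8\otimes\br^k$ & $\spin(7)\otimes1$ & $\spin(7)^\perp\otimes1$ & $7$ & $1\otimes\so(k)$\\
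\hline
\end{tabular}
\end{table}}

The notation is as follows. The space $S_n$ consists of the traceless Hermitian quaternionic matrices, acting on $\bh^n$ from the left, and $R_c$ is the right multiplication by $c\in\bh$. The space $\Lambda_n$ consists of the maps $X\mapsto B\overline X$, where $B$ is a complex skew-symmetric $n\times n$ matrix. Its subspace $\Lambda_4^+\subset\Lambda_4$ is given by $B_{12}=\overline{B_{34}}$, $B_{13}=\overline{B_{42}}$, $B_{14}=\overline{B_{23}}$. The orthogonal complements are taken in $\so(7)$ and $\so(8)$. Note that $E=0$ for $\tH_1$.

Let $\h$ be a compact Lie algebra. A \emph{coupling} of $\h$ to a block is a linear map $\varphi\colon\h\to\f$ such that
\begin{itemize}
\item for type $\tH_1$, either $\varphi([\h,\h])=0$, or $\varphi$ is a real multiple of a homomorphism;
\item for type $\tH_n$ with $n\ge2$, we have $\varphi([\h,\h])=0$;
\item for all other types, $\varphi$ is a homomorphism.
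\end{itemize}

\begin{theorem}\label{th:main}
Suppose we are given
\begin{enumerate}[label=\emph{(\roman*)}]
\item a compact Lie algebra $\h$ with an invariant inner product, and a representation $\rho\colon\h\to\so(\ag_0)$;
\item blocks $(\ag_i,\q_i,E_i)$, $i=1,\dots,p$, with a $\q_i$-invariant inner product on each $E_i$;
\item couplings $\varphi_i\colon\h\to\f_i$ such that $\Ker\rho\cap\Ker\varphi_1\cap\dots\cap\Ker\varphi_p=0$.
\end{enumerate}
Any of $\h$, $\ag_0$ and $p$ may be zero. On the orthogonal sum $\ag=\ag_0\oplus\ag_1\oplus\dots\oplus\ag_p$, let $V$ be the space of the block-diagonal operators
\begin{equation}\label{eq:model}
J=\big(\rho(H),\ \varphi_1(H)+e_1,\ \dots,\ \varphi_p(H)+e_p\big),\qquad H\in\h,\ e_i\in E_i,
\end{equation}
with the inner product given by $\|J\|^2=\|H\|^2+\sum_i\|e_i\|^2$. Then $(V,\ip)$ is a GO-pair.

Conversely, every GO-pair is of this form. Hence the GO nilmanifolds are precisely the nilmanifolds defined by these pairs.
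\end{theorem}

The inner product on $E_i$ is unique up to scale, except for type $\tC_4$, where $E_i\cong\br^6\otimes\br^2$ and it depends on an arbitrary inner product on $\br^2$. The data in the theorem need not be unique; for example, a block $\tH_1$ coupled by a homomorphism can be absorbed into $\ag_0$.

The case $p=0$ is the naturally reductive one. If $\dim\z\le4$, all blocks are of type $\tH_1$. We also record the following two special cases.

\begin{corollary}\label{c:irr}
Suppose that $V$ acts irreducibly on $\ag$. Then $(V,\ip)$ is a GO-pair if and only if one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $V$ is a subalgebra of $\so(\ag)$ and $\ip$ is invariant.
\item $\ag$ is a block and $V=E\oplus W$ is an orthogonal sum, where $W$ is a subspace of $\f$ and the inner product on $E$ is $\q$-invariant. The inner product on $W$ is arbitrary, except that for type $\tO_{8,3}$ we have $W=\f$ with an invariant inner product.
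\end{enumerate}
\end{corollary}

\begin{corollary}[{cf.\ \cite[Theorem~1]{NZ1}}]\label{c:ns}
A pair in Theorem~\ref{th:main} with $\dim V\ge2$ is non-singular exactly in the following cases.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\h$ is abelian, $\ag_0=0$, all blocks are of type $\tH_1$ and all $\varphi_i$ are injective.
\item $\h=\su(2)$, $\rho$ has no zero weight, all blocks are of type $\tH_1$ and all $\varphi_i$ are nonzero.
\item $\ag$ is a single block, of type $\tH_2$ with $R_\ri\notin\varphi(\h)$, or of type $\tC_4^+$, or of type $\tO_{8,k}$ with $\h=0$.
\end{enumerate}
\end{corollary}

The families of dimensions $14$ and $15$ found in \cite{NZ1} come from the block $\tH_2$. Our proof does not use the classifications of \cite{Rie,Lau,NZ1}.

We do not claim that the individual blocks are new. The blocks $\tH_2$, $\tC_4^+$ and $\tO_{8,k}$ are in Riehm's list, and the series $\tH_n$ and $\tC_n$ and the block $\tO_{7,1}$ are familiar from Vinberg's list of commutative nilmanifolds \cite{Vin}. The same representations occur in Tamaru's work on compact GO spaces fibered over symmetric spaces and on related nilmanifolds \cite{Tam1,Tam2}, and in the recent classification of GO metrics on homogeneous spaces of compact simple groups \cite{CCYZ}. Both kinds of couplings to $\tH_1$ appear in \cite{NZ1}, and the first kind already in \cite{Nik}. What Theorem~\ref{th:main} adds is the general rule for combining these pieces and, above all, the fact that there is nothing else.

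The idea of the proof is to work with the simple ideals of the Lie algebra $\m$ generated by $V$, instead of the irreducible subspaces of $\ag$. The GO condition implies that $\m$ is tangent to the orbits of $\Ng$. A simple ideal of rank at least two onto which $\Ng$ does not project is therefore a sum of two proper subalgebras, and Onishchik's list of such sums leads to the blocks. This way of studying two groups with the same orbits is known from invariant theory and from the theory of Gelfand pairs \cite{Sol,Yak}. In every other simple ideal, a generic $J\in V$ has a regular component. This forces $N$ and $J$ to have the same component, unless the ideal acts only on quaternionic lines. That argument refines \cite[Lemma~3]{NZ1}, which deals with elements that are regular in the whole of $\so(\ag)$.

Section~\ref{s:prelim} contains general facts on GO-pairs and the three classical lists on which we rely. In Section~\ref{s:examples} we show that the pairs \eqref{eq:model} are GO. Section~\ref{s:exc} deals with the ideals which give rise to the blocks with $E\ne0$. In Section~\ref{s:proof} we finish the proof of Theorem~\ref{th:main} and derive the corollaries.

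\section{Preliminaries}
\label{s:prelim}

All modules are real and orthogonal. We say that a subalgebra $\bg\subset\so(U)$ is \emph{transitive} if $\bg X=X^\perp$ for all nonzero $X\in U$. An element of a compact Lie algebra is \emph{regular} if its centralizer is abelian. Regular elements form a Zariski open set, so they are dense in every linear subspace which contains one of them.

\subsection{The algebra generated by a GO-pair}
\label{ss:m}

Let $(V,\ip)$ be a GO-pair. Denote by $\m\subset\so(\ag)$ the subalgebra generated by $V$, by $\m_0$ its center, and put $\m'=[\m,\m]$, so that $\m=\m_0\oplus\m'$. Let $\cC$ be the centralizer of $V$, or equivalently of $\m$, in $\so(\ag)$. Then $\m_0\subset\cC\subset\Ng$. Put $\Pg=\Ng\cap\m'$.

\begin{lemma}\label{l:m}
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:NPC} $\Ng=\Pg\oplus\cC$, a direct sum of ideals.
\item\label{it:orb} $\m X\subset\Ng X$ for all $X\in\ag$.
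\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:NPC} (cf.\ \cite[Lemma~1]{NZ1}). An element $N\in\Ng$ normalizes $\m$. If $N'$ is its component orthogonal to $\m$ with respect to the trace form, then $[N',\m]\subset\m\cap\m^\perp=0$. Thus $\cC\subset\Ng\subset\m+\cC=\m'\oplus\cC$, and the claim follows.

\eqref{it:orb} The algebra $\Ng$ is the Lie algebra of the compact group $K$ of those orthogonal maps of $\ag$ which normalize $V$ and preserve $\ip$. The operators $A\in\so(\ag)$ for which the vector field $X\mapsto AX$ is tangent to all $K$-orbits form a Lie algebra. By \eqref{eq:GO} it contains $V$, and hence it contains $\m$.
\end{proof}

Both $V$ and $\Ng$ thus lie in the Lie algebra $\m'\oplus\cC$. For an ideal $\s$ of $\m'$, we denote by $A\mapsto A_\s$ the projection of $\m'\oplus\cC$ to $\s$. It is a homomorphism, and $A-A_\s$ commutes with $\s$. In particular,
\[
\Ng_\s=\Pg_\s,\qquad [\Pg_\s,V_\s]\subset V_\s,\qquad V_\s \text{ generates } \s.
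\]
We write $\s\ag$ for the sum of all nontrivial irreducible $\s$-submodules of $\ag$. This subspace is invariant under $\m'\oplus\cC$, and $(\s\ag)^\perp$ is the common kernel of $\s$.

Schur's Lemma will be used in the following form. Let $\bg\subset\so(\ag)$ be a subalgebra, $U\subset\ag$ an irreducible $\bg$-submodule, $\bF=\End_\bg(U)$, and $\pi_U$ the orthogonal projection to $U$. If $X\in U$, and $Y$ lies in a $\bg$-submodule with no summand isomorphic to $U$, then
\begin{equation}\label{eq:schur}
\pi_U D(X+Y)\in\bF X\quad\text{for every operator $D$ commuting with $\bg$.}
\end{equation}

\subsection{Regular elements}
\label{ss:reg}

An irreducible $\bg$-module $U$ will be called a \emph{quaternionic line} if $\dim U=4$ and $\End_\bg(U)\cong\bh$. The image of $\bg$ in $\so(U)$ then lies in the centralizer $\spg(1)$ of $\bh$, and equals it by irreducibility.

\begin{lemma}\label{l:torus}
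Let $U$ be an irreducible $\bg$-module which is not a quaternionic line, let $\bF=\End_\bg(U)$, and let $\tg\subset[\bg,\bg]$ be an abelian subalgebra. Then there is $X\in U$ such that every $A\in\tg$ with $AX\in\bF X$ acts as zero on $U$.
\end{lemma}

\begin{proof}
If $\bF=\br$, split $U$ into $\tg$-invariant planes and lines, and take $X$ with a nonzero component in each. If $AX\in\br X$, then $AX=0$ by skew-symmetry, and so $A$ vanishes on every summand.

If $\bF=\bc$, diagonalize $\tg$ in a unitary basis and take $X=(1,\dots,1)$. If $AX\in\bc X$, then $A$ acts as a complex scalar. This scalar is zero, since the elements of $[\bg,\bg]$ have zero complex trace.

If $\bF=\bh$, identify $U$ with $\bh^n$, $n\ge2$, in such a way that $\bF$ acts on the right and each $A\in\tg$ has the form $\diag(\ri\theta_1,\dots,\ri\theta_n)$, $\theta_a\in\br$. Take $X=(1+\rj,1,\dots,1)$. If $AX=Xc$, then $c=\ri\theta_2=\dots=\ri\theta_n$ and $\theta_1(\ri+\mathrm k)=\theta_2(\ri-\mathrm k)$. Hence all $\theta_a$ vanish.
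\end{proof}

\begin{lemma}\label{l:reg}
Let $\s$ be a simple ideal of $\m$ with $\rk\s\ge2$, let $U\subset\s\ag$ be an irreducible $\s$-submodule, and let $J\in V$ be such that $J_\s$ is regular in $\s$. Then there is $X\in U$ with the following property: for any $Y\in(\s\ag)^\perp$, every solution $N\in\Ng$ of \eqref{eq:GO} for $J$ and $X+Y$ satisfies $N_\s=J_\s$.

Moreover, if $V_\s$ contains a regular element of $\s$, then $\Pg_\s=\s$.
\end{lemma}

\begin{proof}
Choose $X$ by Lemma~\ref{l:torus}, with $\bg=\s$ and with $\tg$ the centralizer of $J_\s$ in $\s$. From $[N,J]=0$ we get $J_\s-N_\s\in\tg$. From $(J-N)(X+Y)=0$ and \eqref{eq:schur} we get $(J_\s-N_\s)X\in\bF X$. As $\s$ acts faithfully on $U$, this gives $N_\s=J_\s$.

It follows that all regular elements in $V_\s$ belong to $\Pg_\s$. If there is one, they are dense in $V_\s$, and so the subalgebra $\Pg_\s$ contains the generating subspace $V_\s$ of $\s$.
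\end{proof}

We also need a standard fact about matrices.

\begin{lemma}\label{l:gram}
Let $Y$ be a linear map between Euclidean spaces such that $Y^tY$ has simple spectrum. If $AY=YB$, with $A$ and $B$ skew-symmetric, then $B=0$.
\end{lemma}

\begin{proof}
The operator $Y^tYB=Y^tAY$ is skew-symmetric, which means that $B$ commutes with $Y^tY$. So $B$ is both diagonal and skew-symmetric in an orthonormal eigenbasis of $Y^tY$.
\end{proof}

\subsection{Three classical lists}
\label{ss:lists}

\begin{theorema}[{Onishchik \cite{Oni}; see also \cite[Table~1]{Yak}}]\label{tha:oni}
Let a compact simple Lie algebra $\s$ be the sum of two proper subalgebras $\lf$ and $\lf'$. Then each of $\lf$, $\lf'$ has exactly one simple ideal of rank at least two. These ideals $\q$, $\q'$ satisfy $\s=\q+\q'$, and up to their order, the isomorphism types of $(\s;\q,\q')$ are among the following:
\begin{gather*}
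(\su(2n);\spg(n),\su(2n-1)),\ n\ge2;\qquad (\so(2n);\su(n),\so(2n-1)),\ n\ge4;\\
(\so(4n);\spg(n),\so(4n-1)),\ n\ge2;\qquad (\so(7);\g_2,\so(6));\qquad (\so(7);\g_2,\so(5));\\
(\so(8);\spin(7),\so(7));\qquad (\so(16);\spin(9),\so(15)).
\end{gather*}
\end{theorema}

The next statement is a part of the list of irreducible representations of compact simple Lie algebras with nonzero principal isotropy algebra.

\begin{theorema}[{\cite[Table~A]{HH}}]\label{tha:hh}
Let $\s$ be $\su(m)$, $m\ge4$, or $\so(m)$, $m\ge7$. Let $U$ be a nontrivial irreducible real $\s$-module whose principal isotropy algebra contains a simple subalgebra of rank at least two. Then $U$ is the standard module $\bc^m$ or $\br^m$, or the module $\br^6$ of $\su(4)$, or a (half-)spin module of $\so(m)$ with $m=7,8,9,10$. In the last four cases the principal isotropy algebra is isomorphic to $\g_2$, $\so(7)$, $\so(7)$ and $\su(4)$, respectively.
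\end{theorema}

\begin{theorema}[{\cite{MS,Bor}}]\label{tha:ms}
Let $\q\subsetneq\so(U)$ be a transitive simple subalgebra of rank at least two. Then $(\q,U)$ is one of
\[
(\su(n),\bc^n),\ n\ge3;\quad (\spg(n),\bh^n),\ n\ge2;\quad (\g_2,\br^7);\quad (\spin(7),\br^8);\quad (\spin(9),\br^{16}).
\]
\end{theorema}

Observe that in Theorem~\ref{tha:ms} the abstract Lie algebra $\q$ determines the real module $U$ up to isomorphism, and that $\dim U\ge6$.

\section{Examples}
\label{s:examples}

In this section we prove the first half of Theorem~\ref{th:main}.

\subsection{The blocks}
\label{ss:blocks}

For a block of type $\tC_n$ with $n$ odd put $\hat\q=\ug(n)$, and for all other blocks put $\hat\q=\q$. The algebra $\hat\q$ commutes with $\f$, normalizes $E$, and preserves every $\q$-invariant inner product on $E$. Indeed, for $n$ odd the $\su(n)$-module $\Lambda_n$ is irreducible, so that such an inner product is a multiple of the trace form.

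\begin{lemma}\label{l:block}
Let $(\ag,\q,E)$ be a block, and let $e\in E$, $f\in\f$ and $X\in\ag$. For the types $\tO_{7,k}$ and $\tO_{8,k}$ assume that $f=0$. Then there is $N\in\hat\q$ such that $[N,e]=0$ and $NX=(e+f)X$.
\end{lemma}

\begin{proof}
\emph{Type $\tH_n$} (for $n=2$ this is the computation of \cite[Section~3.2]{NZ1}). After conjugation by $\mathrm{Sp}(n)$ we have $e=AR_\ri$, with $A$ real and diagonal. The diagonal subalgebra $\spg(1)^n\subset\spg(n)$ commutes with $e$. The skew-symmetric operator $e+f$ preserves each coordinate line $\bh$, on which the corresponding $\spg(1)$ is transitive. So we can choose $N\in\spg(1)^n$ one line at a time.

\emph{Types $\tC_n$ and $\tC_4^+$.} It is enough to consider $e\in\Lambda_n$. Conjugation by $g\in\mathrm U(n)$ preserves $\hat\q$, fixes $f$ and replaces $B$ by $gBg^t$. Hence we may assume that $B$ is block-diagonal, with skew-symmetric $2\times2$ blocks, followed by one zero if $n$ is odd. The operator $e+f$ preserves the corresponding summands $\bc^2$ and $\bc$. The algebras $\su(2)$ and $\ug(1)$ of these summands are transitive on them, lie in $\hat\q$ and commute with $e$. We conclude as before.

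\emph{Types $\tO_{7,k}$ and $\tO_{8,k}$.} We may assume $e\ne0$. The stabilizer of $e$ in $\q$ is $\su(r)$, where $r=3$ and $\br^7=\br\oplus\bc^3$, or $r=4$ and $\br^8=\bc^4$. As $e$ is skew-symmetric and commutes with $\su(r)$, it acts on $\bc^r$ as $\mu\ri$, $\mu\in\br$, and vanishes on $\br$. The vector $X$ is a $k$-tuple of vectors, and $k\le r-1$. Their components in $\bc^r$ lie in a complex hyperplane, which we may take to be $\bc^{r-1}$. Then $N=\mu\ri\diag(1,\dots,1,1-r)\in\su(r)$ has the required properties.
\end{proof}

\subsection{Coupling the blocks}
\label{ss:glue}

Let $(V,\ip)$ be as in \eqref{eq:model}, and write $J=J(H;e_1,\dots,e_p)$. We define homomorphisms $\sigma_i\colon\h\to\f_i$ as follows. For the types $\tO_{7,k}$ and $\tO_{8,k}$, let $\sigma_i=\varphi_i$. For type $\tH_1$ with $\varphi_i([\h,\h])\ne0$, let $\sigma_i$ be a homomorphism of which $\varphi_i$ is a multiple. In the remaining cases $\varphi_i([\h,\h])=0$, and we let $\sigma_i=0$. In all cases
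\[
[\sigma_i(H),\varphi_i(H')]=\varphi_i([H,H']),\qquad [\sigma_i(H),E_i]=0.
\]
Thus the operator $\widetilde H=(\rho(H),\sigma_1(H),\dots,\sigma_p(H))$ satisfies
\[
[\widetilde H,J(H';e_1,\dots,e_p)]=J([H,H'];0,\dots,0),
\]
and so belongs to $\Ng$. The algebras $\hat\q_i\subset\so(\ag_i)$ also lie in $\Ng$.

Now let $J=J(H;e_1,\dots,e_p)$ and $X=X_0+\dots+X_p$, with $X_i\in\ag_i$. Apply Lemma~\ref{l:block} to $e_i$, $f_i=\varphi_i(H)-\sigma_i(H)$ and $X_i$ to obtain $N_i\in\hat\q_i$. Then $N=\widetilde H+N_1+\dots+N_p$ solves \eqref{eq:GO}. Hence $(V,\ip)$ is a GO-pair.

\section{Exceptional ideals}
\label{s:exc}

From now on $(V,\ip)$ is an arbitrary GO-pair. We call a simple ideal $\s$ of $\m$ \emph{exceptional} if $\rk\s\ge2$ and $\Pg_\s\ne\s$. In this section we prove the following.

\begin{proposition}\label{p:exc}
Let $\s$ be an exceptional ideal, and put $\q=[\Pg_\s,\Pg_\s]$. Then the following holds.
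\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:qP} $\q\subset\Pg$, and $(\s\ag,\q,[\q,V])$ is a block of a type other than $\tH_1$.
\item\label{it:cent} The centralizer of $\s$ in $\so(\s\ag)$ is abelian, unless this block is of type $\tO_{8,3}$. In that case $\s=\so(8)\otimes1$, and the centralizer is $1\otimes\so(3)$.
\end{enumerate}
\end{proposition}

We fix $\s$ and write $\lf=\Pg_\s$.

\subsection{The representation of an exceptional ideal}

\begin{lemma}\label{l:module}
The algebra $\lf$ has exactly one simple ideal $\q$ of rank at least two. We have $\s\ag=U\otimes\br^k$, where $U$ is an irreducible $\s$-module and $(\q,U)$ is as in Theorem~\ref{tha:ms}. The image of $\s$ in $\so(U)$ is
\begin{equation}\label{eq:three}
\so(U),\qquad\text{or}\quad\su(2n)\subset\so(4n),\ n\ge2,\qquad\text{or}\quad\spin(7)\subset\so(8).
\end{equation}
If $k>1$, then this image is $\so(U)$, and either $\q=\g_2$ and $k=2$, or $\q=\spin(7)$ and $k\in\{2,3\}$.
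\end{lemma}

\begin{proof}
Let $U\subset\s\ag$ be any irreducible $\s$-submodule, let $k$ be its multiplicity in $\ag$, and let $\bF=\End_\s(U)$. For an $\bF$-subspace $\Pi\subset U$, put $\s_\Pi=\{A\in\s\mid A\Pi\subset\Pi\}$. We claim that
\begin{equation}\label{eq:fact}
\s=\lf+\s_\Pi\quad\text{whenever}\quad\dim_\bF\Pi\le k.
\end{equation}
Let $x_1,\dots,x_k$ span $\Pi$ over $\bF$, and let $X=(x_1,\dots,x_k)\in U^k\subset\ag$. Given $A\in\s$, Lemma~\ref{l:m}\eqref{it:orb} provides $N\in\Ng$ with $AX=NX$, that is, $(A-N_\s)X=(N-N_\s)X$. The operator $N-N_\s$ commutes with $\s$, and so acts on $U^k$ by a $k\times k$ matrix with entries in $\bF$. Hence $(A-N_\s)x_a\in\Pi$ for all $a$. Thus $A-N_\s\in\s_\Pi$, which proves \eqref{eq:fact}.

\smallskip
First take $\Pi=\bF X$, where $0\ne X\in U$. As $\rk\s\ge2$, we have $\dim U>4$, and so $\s_\Pi\ne\s$. By Theorem~\ref{tha:oni}, the algebras $\lf$ and $\s_\Pi$ have unique simple ideals $\q$ and $\q'$ of rank at least two, and $\s=\q+\q'$. Since $\dim\Pi\le4$, the algebra $\q'$ acts trivially on $\Pi$. Writing $\s_X$ for the isotropy algebra of $X$, we obtain
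\begin{equation}\label{eq:qX}
\q'\subset\s_X\quad\text{and}\quad\s=\q+\s_X.
\end{equation}
In particular, Theorem~\ref{tha:hh} applies to $U$. The spin modules of $\so(9)$ and $\so(10)$ are excluded by Theorem~\ref{tha:oni}: the first algebra is not on the list, and for the second $\q'$ would be $\su(5)$ or $\so(9)$, neither of which lies in $\su(4)$. This leaves the cases \eqref{eq:three}. In each of them $\s$ is transitive on $U$. By \eqref{eq:qX}, so is its proper subalgebra $\q$, and hence $(\q,U)$ is as in Theorem~\ref{tha:ms}.

\smallskip
Next suppose that $\s\ag$ contains non-isomorphic irreducible submodules $U$ and $U'$. As $\q$ does not depend on $U$, we have $\dim U=\dim U'$. By \eqref{eq:three}, this is only possible if $\s=\so(8)$ and $U,U'$ are two of its three $8$-dimensional modules. Take nonzero $X\in U$ and $X'\in U'$; then $\s_X\cap\s_{X'}\cong\g_2$. Given $A\in\s$, choose $N\in\Ng$ with $A(X+X')=N(X+X')$. Both modules are of real type, so \eqref{eq:schur} and skew-symmetry show that $A-N_\s$ annihilates $X$ and $X'$. Hence $\so(8)=\lf+\g_2$, contrary to Theorem~\ref{tha:oni}. Thus $\s\ag=U\otimes\br^k$.

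\smallskip
Finally, let $k\ge2$, and use \eqref{eq:fact} with $\dim_\bF\Pi=2$. In the second and the third case of \eqref{eq:three}, the algebra $\s_\Pi$ is $\s(\ug(2)\oplus\ug(2n-2))$ and $\ug(3)$, respectively. Theorem~\ref{tha:oni} excludes both. In the first case $\s_\Pi=\so(2)\oplus\so(m-2)$, where $m=\dim U\ge6$. Then Theorem~\ref{tha:oni} allows only $m=7$ with $\q=\g_2$, and $m=8$ with $\q=\spin(7)$. If $k\ge3$ for $m=7$, or $k\ge4$ for $m=8$, we can arrange that $\s_\Pi=\so(3)\oplus\so(4)$ or $\s_\Pi=\so(4)\oplus\so(4)$. These algebras have no simple ideal of rank at least two, which again contradicts Theorem~\ref{tha:oni}.
\end{proof}

It follows that the centralizer of $\s$ in $\so(\s\ag)$ has dimension at most one if $k\le2$, and is $1\otimes\so(3)$ if $k=3$. In particular,
\begin{equation}\label{eq:perp}
\s'\ag\perp\s\ag\quad\text{for every simple ideal $\s'\ne\s$ of $\m$ with $\rk\s'\ge2$,}
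\end{equation}
since such an ideal must act trivially on $\s\ag$.

\subsection{The projection of \texorpdfstring{$V$}{V} to an exceptional ideal}

\begin{lemma}\label{l:E}
Let $\q$ be as in Lemma~\ref{l:module}, and put $E=[\q,V_\s]$. Then $(\s\ag,\q,E)$ is a block, and $\q=[\lf,\lf]$. The $\q$-module $V_\s$ has no summand isomorphic to the adjoint module.
\end{lemma}

\begin{proof}
We regard $\s$ as a subalgebra of $\so(U)$. Let $\f$ be the centralizer of $\q$ in $\so(U)$, so that $\q\subset\lf\subset\q\oplus\f$. We have the well-known decompositions $\so(U)=\q\oplus\f\oplus M$ into $\q$-modules:
\[
{\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\q & \su(n) & \spg(n) & \g_2 & \spin(7) & \spin(9)\\
\hline
\f & \ug(1) & \spg(1) & 0&0&0\\
\hline
M & \Lambda_n & S_n\otimes\f & \br^7&\br^7&\Lambda^3\br^9\\
\hline
\end{array}}
\]
The module $M$ is irreducible, with two exceptions. For $\su(4)$, its proper nonzero submodules are $z\Lambda_4^+$, $z\in\bc$, $|z|=1$, and these are conjugate to one another by unitary scalars. For $\spg(n)$, the module $S_n$ is irreducible of real type, so the submodules of $M$ are $S_n\otimes W$, with $W$ a subspace of $\f$. In all cases $\q$, $\f$ and $M$ have no irreducible summand in common. Therefore
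\[
V_\s=(V_\s\cap\q)\oplus(V_\s\cap\f)\oplus(V_\s\cap M).
\]
Here $V_\s\cap M\ne0$, for otherwise $\s\subset\q\oplus\f$, and $\q$ would be a proper ideal of $\s$. Moreover, $V_\s$ contains no regular element of $\s$, by Lemma~\ref{l:reg}. In particular,
\begin{equation}\label{eq:nosimple}
\text{no element of $V_\s$ has simple spectrum on $U\otimes\bc$.}
\end{equation}

If $\q$ is $\su(n)$, $\g_2$ or $\spin(7)$, then the weights of $\q$ on $U\otimes\bc$ have multiplicity one. Hence $\q\not\subset V_\s$ by \eqref{eq:nosimple}, and so $V_\s\cap\q=0$. Thus $E=V_\s\cap M$ is a nonzero submodule of $M$. As $\f$ is abelian, all the claims follow.

Let $\q=\spin(9)$. There are anticommuting symmetric involutions $P_1,\dots,P_9$ of $\br^{16}$ such that $\q$ is spanned by the products $P_aP_b$, and $M$ by the products $P_aP_bP_c$, with distinct indices. The operator $T=P_1P_2+2P_3P_4+4P_5P_6+8P_7P_8$ has the $16$ distinct eigenvalues $\ri(\pm1\pm2\pm4\pm8)$. It commutes with $P_9$, and $TP_9=\pm T$ on the two eigenspaces of $P_9$. A real skew-symmetric operator has the same spectrum as its negative, so $TP_9$ has simple spectrum as well. But $TP_9\in M\subset V_\s$, contrary to \eqref{eq:nosimple}. So this case does not occur.

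Let $\q=\spg(n)$, and write $V_\s\cap M=S_n\otimes W$. Conjugating by a right multiplication, we may assume that $R_\ri\in W$, and also that $R_\rj\in W$ if $\dim W\ge2$. The space $\spg(n)\oplus S_nR_\ri=\su(2n)$ contains elements with simple spectrum, so again $V_\s\cap\q=0$.

Suppose that $\dim W\ge2$. Then $\End_\s(U)$ consists of right multiplications commuting with $R_\ri$ and $R_\rj$, and so equals $\br$. Let $A,B\in S_n$ be the matrices $\left(\begin{smallmatrix}2&0\\0&-2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, extended by zeros, and choose $J\in V$ with $J_\s=AR_\ri+BR_\rj$. Let $X\in U$, and let $N\in\Ng$ solve \eqref{eq:GO}. Then $[N_\s,J_\s]=0$, and $N_\s X=J_\s X$ by \eqref{eq:schur} and skew-symmetry. Write $N_\s=P+R_c$, with $P\in\spg(n)$ and $c\in\Im\bh$. If we view $J_\s\in S_n\otimes\f$ as a linear map $Y\colon\f\to S_n$, the equation $[N_\s,J_\s]=0$ reads $\ad_P\circ Y=Y\circ\ad_{R_c}$. The operator $Y^tY$ is a positive multiple of $\diag(4,1,0)$. Lemma~\ref{l:gram} gives $c=0$, and then $[P,A]=0$. Hence $AP$ is skew-symmetric, and
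\[
0=\langle APX,X\rangle=\langle AJ_\s X,X\rangle=\tfrac12\langle[A,B]R_\rj X,X\rangle .
\]
This holds for every $X\in U$, although $[A,B]R_\rj$ is a nonzero symmetric operator, a contradiction.

Thus $E=S_nR_\ri$. Since $\lf$ normalizes $\q$ and $V_\s$, it normalizes $E$. So $\lf\subset\q\oplus\br R_\ri$, and $[\lf,\lf]=\q$.
\end{proof}

\subsection{Separating an exceptional ideal from the others}

So far we only know that $\q$ lies in a projection of $\Pg$. We now rule out diagonal embeddings.

\begin{lemma}\label{l:split}
We have $\q\subset\Pg$.
\end{lemma}

\begin{proof}
As $\Pg$ is compact and projects onto $\lf$, it has a simple ideal $\tilde\q$ which projects isomorphically onto $\q$. This is also an ideal of $\Ng$. Suppose that $\tilde\q\ne\q$. Then $\tilde\q_{\s'}\ne0$ for some simple ideal $\s'\ne\s$ of $\m$. We have $\rk\s'\ge2$, and so $\s'\ag\perp\s\ag$ by \eqref{eq:perp}. Choose an irreducible $\s$-submodule $U\subset\s\ag$ and an irreducible $\s'$-submodule $U'\subset\s'\ag$, and put $\bK=\End_\q(U)$. For $0\ne X\in U$ we have $\dim\q X=\dim U-1\ge5$, and therefore
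\begin{equation}\label{eq:big}
\q X\not\subset\bK X.
\end{equation}
If $Q$ is the $\tilde\q$-component of $N\in\Ng$, then $N-Q_\s$ commutes with $\q$. So by \eqref{eq:schur},
\begin{equation}\label{eq:modK}
\pi_UN(X+X')\in Q_\s X+\bK X\qquad\text{for all } X\in U,\ X'\in U'.
\end{equation}

Assume first that $\s'$ is exceptional. Then $\tilde\q_{\s'}$ is the simple ideal of $\Pg_{\s'}$ of rank at least two, and the analogue of \eqref{eq:modK} holds for $U'$. By Lemma~\ref{l:module} and the observation after Theorem~\ref{tha:ms}, there is an isomorphism of $\tilde\q$-modules $\tau\colon U\to U'$. Take $0\ne X\in U$, $X'=\tau X$ and $A\in\q$. By Lemma~\ref{l:m}\eqref{it:orb}, there is $N\in\Ng$ with $N(X+X')=A(X+X')=AX$. The $U'$-component of this equation gives $Q_{\s'}X'\in\tau(\bK X)$, that is, $Q_\s X\in\bK X$. The $U$-component then gives $AX\in\bK X$. As $A\in\q$ is arbitrary, this contradicts \eqref{eq:big}.

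Now assume that $\Pg_{\s'}=\s'$. Then $\tilde\q_{\s'}$ and $V_{\s'}$ are nonzero ideals of $\s'$, so both equal $\s'$, and the ideal of $\Ng$ complementary to $\tilde\q$ projects to zero in $\s'$. Let $V^{\ad}$ be the isotypic component of the adjoint module in the $\tilde\q$-module $V$. It projects onto $\s'$, and by Lemma~\ref{l:E} it projects to zero in $\s$. So for any regular $Q\in\tilde\q$ there is $J\in V$ with $J_{\s'}=Q_{\s'}$ and $J_\s=0$. Choose $X'\in U'$ by Lemma~\ref{l:reg}, applied to $\s'$ and $J$. Take $0\ne X\in U$, and let $N\in\Ng$ solve \eqref{eq:GO} for $J$ and $X+X'$. Then $N_{\s'}=Q_{\s'}$, so the $\tilde\q$-component of $N$ is $Q$. As $J$ commutes with $\q$, we have $\pi_UJ(X+X')\in\bK X$, and \eqref{eq:modK} gives $Q_\s X\in\bK X$. Regular elements span $\tilde\q$, so this again contradicts \eqref{eq:big}.
\end{proof}

Since $\q\subset\s$, we have $[\q,V]=[\q,V_\s]$. Proposition~\ref{p:exc} now follows from Lemmas~\ref{l:module}, \ref{l:E} and~\ref{l:split}.

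\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

In view of Section~\ref{s:examples}, it remains to bring an arbitrary GO-pair to the form \eqref{eq:model}.

\subsection{Preparation}
\label{ss:prep}

We call a simple ideal $\s$ of $\m$ \emph{quaternionic} if every irreducible $\m$-submodule of $\s\ag$ is a quaternionic line. The image of $\m$ on a quaternionic line is $\spg(1)$. So in this case $\s\cong\spg(1)$, and the ideal of $\m$ complementary to $\s$ acts trivially on $\s\ag$. A simple ideal which is neither exceptional nor quaternionic is called \emph{ordinary}.

Let $\s_i$, $i\in I$, be the exceptional ideals, let $\s_j$, $j\in I'$, be the quaternionic ideals, and let $\rg$ be the sum of the ordinary ones. Put $\ag_i=\s_i\ag$ and $\ag_j=\s_j\ag$. By \eqref{eq:perp} and the previous paragraph, these subspaces are pairwise orthogonal. Let $\ag_0$ be the orthogonal complement of their sum. Then
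\begin{equation}\label{eq:dec}
\m=\m_0\oplus\rg\oplus\bigoplus_{i\in I}\s_i\oplus\bigoplus_{j\in I'}\s_j,\qquad
\ag=\ag_0\oplus\bigoplus_{i\in I}\ag_i\oplus\bigoplus_{j\in I'}\ag_j .
\end{equation}
All the summands of $\ag$ are invariant under $\m$ and $\cC$, and each $\s_i$ and $\s_j$ acts only on its own summand. For $i\in I$, let $(\ag_i,\q_i,E_i)$ be the block given by Proposition~\ref{p:exc}. By Proposition~\ref{p:exc}\eqref{it:cent}, the ideal $\rg$ can act nontrivially only on $\ag_0$ and on the blocks of type $\tO_{8,3}$.

If $\s$ is ordinary, then $V_\s$ contains a regular element of $\s$. This is clear if $\rk\s=1$, since $V_\s\ne0$. Otherwise $\Pg_\s=\s$, so that $V_\s$ is an ideal and equals $\s$. Hence the elements $J\in V$ for which $J_\rg$ is regular in $\rg$ are dense in $V$. We call them \emph{generic}.

\subsection{Ordinary ideals}
\label{ss:ord}

\begin{lemma}\label{l:ord}
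For every generic $J\in V$ there is $N\in\Pg$ such that $[N,J]=0$ and $N_\rg=J_\rg$.
\end{lemma}

\begin{proof}
Let $\tg$ be the centralizer of $J_\rg$ in $\rg$; it is abelian. Choose one representative $U_\alpha\subset\ag_0$ from each isomorphism class of irreducible $\m$-submodules of $\ag_0$ which are not quaternionic lines. Choose $X_\alpha\in U_\alpha$ by Lemma~\ref{l:torus}, with $\bg=\m$. For each $i\in I$ such that $\rg$ acts nontrivially on $\ag_i=\br^8\otimes\br^3$, choose an $8\times3$ matrix $Y_i\in\ag_i$ for which $Y_i^tY_i$ has simple spectrum.

Let $N\in\Ng$ solve \eqref{eq:GO} for $J$ and $X=\sum X_\alpha+\sum Y_i$. Write
\[
J-N=D+D'+C,\qquad D\in\rg,\quad D'\in\bigoplus_{i\in I}\s_i\oplus\bigoplus_{j\in I'}\s_j,\quad C\in\cC.
\]
Then $D=J_\rg-N_\rg\in\tg$, because $[N,J]=0$.

The operator $D'$ vanishes on $\ag_0$. Projecting $(J-N)X=0$ to $U_\alpha$ and using \eqref{eq:schur}, we get $DX_\alpha\in\End_\m(U_\alpha)X_\alpha$. So $D$ vanishes on $U_\alpha$.

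On each of the chosen blocks $\ag_i$, the image of $\m$ is $\so(8)\otimes1\oplus1\otimes\so(3)$, which acts absolutely irreducibly. Hence $C$ vanishes on $\ag_i$, while $D'$ acts as $A\otimes1$ and $D$ as $1\otimes B$, for some $A\in\so(8)$ and $B\in\so(3)$. The $\ag_i$-component of $(J-N)X=0$ reads $AY_i=Y_iB$. By Lemma~\ref{l:gram}, $D$ vanishes on $\ag_i$.

By definition, every ordinary ideal acts nontrivially on some irreducible $\m$-submodule which is not a quaternionic line. That submodule is isomorphic to one of the $U_\alpha$ or to one of the chosen $\ag_i$. So $\rg$ acts faithfully on the sum of these modules, and $D=0$. Finally, replace $N$ by its component in $\Pg$, which changes neither $[N,J]$ nor $N_\rg$.
\end{proof}

Lemma~\ref{l:ord} shows that $V_\rg\subset\Pg_\rg$. Since $V_\rg$ generates $\rg$, we get $\Pg_\rg=\rg$. Then $V_\rg$ is an ideal which generates $\rg$, and so $V_\rg=\rg$.

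Write $\Pg=\tilde\rg\oplus\Pg_0$, where $\Pg_0$ is the kernel of the projection to $\rg$ and $\tilde\rg\cong\rg$ is the complementary ideal. For $A\in\rg$, let $\tilde A\in\tilde\rg$ be the element which projects to $A$. For $i\in I$, the projection of $\tilde\rg$ to $\s_i$ lies in $[\Pg_{\s_i},\Pg_{\s_i}]=\q_i$. It also commutes with $\q_i$, because $\q_i\subset\Pg_0$. So this projection is zero, and
\[
\tilde A=A+\sum_{j\in I'}\sigma_j(A)
\]
for certain homomorphisms $\sigma_j\colon\rg\to\s_j$.

\begin{lemma}\label{l:lambda}
If $\sigma_j\ne0$, then there is $\lambda_j\in\br$ such that $J_{\s_j}=\lambda_j\sigma_j(J_\rg)$ for all $J\in V$.
\end{lemma}

\begin{proof}
As $\rg$ is semisimple and $\s_j\cong\spg(1)$, the map $\sigma_j$ is onto, and hence $\Pg_0$ projects to zero in $\s_j$. Define linear maps $\alpha,\beta\colon V\to\s_j$ by $\alpha(J)=\sigma_j(J_\rg)$ and $\beta(J)=J_{\s_j}$. The map $\alpha$ is onto. For generic $J$, the element $N$ of Lemma~\ref{l:ord} has $N_{\s_j}=\alpha(J)$, and so $[\alpha(J),\beta(J)]=0$. By continuity this holds for all $J$, and polarization gives
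\[
[\alpha(J),\beta(J')]+[\alpha(J'),\beta(J)]=0.
\]
If $\alpha(J')=0$, it follows that $\beta(J')$ is central in $\s_j$, hence zero. Thus $\beta=L\circ\alpha$, where $L$ is a linear operator on $\s_j\cong\spg(1)$ with $[u,Lu]=0$ for all $u$. Every nonzero vector is then an eigenvector of $L$, and so $L$ is a scalar.
\end{proof}

\subsection{Construction of the data}
\label{ss:data}

Put $\lambda_j=0$ if $\sigma_j=0$, and define $\Phi(A)=A+\sum_{j\in I'}\lambda_j\sigma_j(A)$ for $A\in\rg$. By Lemma~\ref{l:lambda},
\begin{equation}\label{eq:Phi}
[\tilde A,J]=\Phi([A,J_\rg])\qquad\text{for all } A\in\rg,\ J\in V.
\end{equation}
So $[\tilde\rg,V]=\Phi(\rg)$, and $\Phi$ identifies this subspace with the adjoint module of $\rg$.

The semisimple algebra $\tilde\rg\oplus\bigoplus_{i\in I}\q_i\subset\Ng$ acts on $(V,\ip)$ by skew-symmetric operators. If $V_0$ is the subspace on which it acts trivially, then
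\begin{equation}\label{eq:V}
V=V_0\oplus\Phi(\rg)\oplus\bigoplus_{i\in I}E_i .
\end{equation}
The summands have no irreducible constituent in common, so this decomposition is orthogonal for $\ip$. The restriction of $\ip$ to $E_i$ is $\q_i$-invariant, and its restriction to $\Phi(\rg)$ is $\tilde\rg$-invariant. By \eqref{eq:Phi} and Lemma~\ref{l:lambda}, every $T\in V_0$ satisfies
\begin{equation}\label{eq:V0}
T_\rg=0,\qquad\text{and}\qquad T_{\s_j}=0\ \text{ whenever }\sigma_j\ne0.
\end{equation}

Let $\h=\rg\oplus V_0$ be the abstract compact Lie algebra with derived algebra $\rg$ and center $V_0$. (The elements of $V_0$ need not commute as operators on $\ag$.) Define $\Psi\colon\h\to V$ by $\Psi(A+T)=\Phi(A)+T$. This map is injective and pulls $\ip$ back to an invariant inner product on $\h$. Let $\psi(H)$ be the component of $\Psi(H)$ in $\m_0\oplus\rg$. By \eqref{eq:V0}, $\psi$ is the identity on $\rg$ and maps $V_0$ into $\m_0$, so it is a homomorphism. We examine $\Psi$ on each summand of $\ag$ in \eqref{eq:dec}.

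\begin{itemize}
\item On $\ag_0$ we have $\Psi(H)=\psi(H)$. So $\rho(H)=\Psi(H)_{|\ag_0}$ is a representation of $\h$.

\item Let $i\in I$. As $\Psi(H)$ commutes with $\q_i$, its restriction $\varphi_i(H)$ to $\ag_i$ lies in $\f_i$. For the types $\tO_{7,k}$ and $\tO_{8,k}$, the centralizer of $\q_i$ in $\s_i$ is zero. Hence $\varphi_i(H)=\psi(H)_{|\ag_i}$, and $\varphi_i$ is a homomorphism. For the other types $\rg$ acts trivially on $\ag_i$, so $\varphi_i([\h,\h])=0$; when $\f_i=\br\ri$, this says that $\varphi_i$ is a homomorphism. In all cases $\varphi_i$ is a coupling.

\item Let $j\in I'$. Split $\ag_j$ into an orthogonal sum of quaternionic lines, and identify each of them with a block of type $\tH_1$ in such a way that $\s_j$ acts as $\f$. On each line, $\Psi(H)$ acts by its component in $\s_j$. If $\sigma_j=0$, this component vanishes for $H\in[\h,\h]$. If $\sigma_j\ne0$, then by \eqref{eq:V0} it is $\lambda_j$ times the homomorphism $A+T\mapsto\sigma_j(A)$. In both cases we obtain a coupling.
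\end{itemize}

The common kernel of $\rho$ and of all these couplings is $\Ker\Psi=0$. Together with the orthogonal decomposition \eqref{eq:V}, this shows that $(V,\ip)$ has the form \eqref{eq:model}. The assertion about nilmanifolds follows from Theorems~\ref{tha:step} and~\ref{tha:pair}. Theorem~\ref{th:main} is proved. \qed

\subsection{Irreducible and non-singular pairs}
\label{ss:cor}

\begin{proof}[Proof of Corollary~\ref{c:irr}]
If $V$ acts irreducibly, only one summand of $\ag$ in Theorem~\ref{th:main} is nonzero. If it is $\ag_0$, we are in case (a). Otherwise $\ag$ is a block, $\varphi$ is injective, and $V=E\oplus W$ with $W=\varphi(\h)$. For type $\tO_{8,3}$, the subalgebra $W\cong\h$ of $\so(3)$ must be irreducible on $\br^3$, and so $W=\f$. Conversely, the pairs in (a) are those with $p=0$. The pairs in (b) are obtained by taking $\h=W$ and letting $\varphi$ be the inclusion, where $\h$ has the bracket of $\so(3)$ for type $\tO_{8,3}$ and is declared abelian for the other types.
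\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ns}]
Suppose first that some $E_i$ is nonzero. Its elements vanish on $\ag_i^\perp$, so non-singularity requires $\ag=\ag_i$. For the types $\tH_n$ with $n\ge3$, $\tC_n$ and $\tO_{7,k}$, the space $E$ already contains nonzero singular operators. For type $\tH_2$, the elements of $V$ are, up to conjugation by $\mathrm{Sp}(2)$, the operators $\diag(f+\mu R_\ri,f-\mu R_\ri)$ with $f\in\varphi(\h)$ and $\mu\in\br$. So $V$ is non-singular exactly when $R_\ri\notin\varphi(\h)$. For the types $\tC_4^+$ and $\tO_{8,k}$, the stabilizer in $\q$ of a nonzero $e\in E$ is $\spg(2)$ or $\su(4)$. It is irreducible on $\br^8$, and so $e^2$ is a negative scalar. For $\tC_4^+$, the operator $e$ anticommutes with $\ri$, and hence $E\oplus\f$ is non-singular. For $\tO_{8,k}$, it commutes with $\f$, and given $0\ne f\in\f$ we can scale $e$ so that $e+f$ is singular. This gives case (c).

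Now let all blocks be of type $\tH_1$. Then $V$ is non-singular if and only if every $\varphi_i$ is injective and $\rho(H)$ is invertible for all $H\ne0$. Two commuting skew-symmetric operators on a nonzero space have a singular nontrivial linear combination. So if $\h$ is abelian, we need $\ag_0=0$, which is case (a). If $\h$ is not abelian, an injective $\varphi_i$ is a multiple of a homomorphism. The same remark, applied to any nonzero summand of $\ag$, then shows that $\rk\h=1$. Thus $\h=\su(2)$, and we arrive at case (b).
\end{proof}

\end{document}
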